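\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\HM}{\mathrm{HM}}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\BGK}{\mathcal{BGK}}
\newcommand{\BB}{\mathcal{BB}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the stability alternative for small BGK waves}
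\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
Bian, Grenier, Huang and Pausader showed that a generic small Bernstein--Greene--Kruskal (BGK) wave of the one-dimensional Vlasov--Poisson system is unstable if the nearby homogeneous equilibrium is unstable, and is otherwise linearly stable up to modulation. We give a short, self-contained proof of this theorem. The dielectric operator of the wave is a Cauchy transform of an operator-valued spectral density. This density obeys a H\"older bound which is uniform in the amplitude and, in the stable case, it is nonnegative at low frequency. This leads to a single resolvent estimate, valid in a whole half-plane. The proof uses no elliptic functions, no Schur complements and no parametrization of the manifold of steady states.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Electrons moving on $\T=\R/2\pi\Z$ against a uniform background of ions are described by the Vlasov--Poisson system
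\begin{equation}\label{VP}
\partial_t\mu+v\partial_x\mu+\partial_x\phi\,\partial_v\mu=0,\qquad \partial_x^2\phi=\int_\R\mu\,dv-1 .
\end{equation}
Its linearization at a steady state $(\mu,\phi)$ is
\begin{equation}\label{LVP}
\partial_tf+Df+\partial_x\psi\,\partial_v\mu=0,\qquad \partial_x^2\psi=\int_\R f\,dv,\qquad D:=v\partial_x+\phi'(x)\partial_v ,
\end{equation}
where $f$ is \emph{neutral}, that is, $\iint f\,dx\,dv=0$. Bian, Grenier, Huang and Pausader \cite{BGHP} determined the behavior of \eqref{LVP} for generic inhomogeneous steady states of small amplitude. Our purpose is to give a simpler proof of their main theorem. We first recall its setting.

\subsection{Homogeneous equilibria}

The stability of a homogeneous equilibrium $\mu_0(v)$ is governed \cite{Pe} by the zeros of its dielectric function
\[
\HM[\mu_0](k,\theta):=1-\frac1{k^2}\int_\R\frac{\mu_0'(v)}{v+\theta/k}\,dv,\qquad k\in\Z\setminus\{0\},\quad \Im\theta<0,
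\]
which is extended to real $\theta$ by continuity. With $\langle e\rangle=(1+e^2)^{1/2}$, we measure functions of the energy in the norm $\|F\|_{\ED(I)}:=\max_{0\le j\le4}\|\langle e\rangle^{1+j}F^{(j)}\|_{L^\infty(I)}$.

\begin{definition}\label{DefGerm}
A nonnegative profile $\mu_0=F_0(v^2/2)$ of mass one is a \emph{generic bifurcation germ} (with marginal wave number $1$) if
\begin{itemize}
\item[(G1)] $\HM[\mu_0](1,0)=0$,
\item[(G2)] $\mu_0''(0)=F_0'(0)\ne0$,
\item[(G3)] $\HM[\mu_0](k,\theta)\neq0$ whenever $k\ne0$ and $\theta\in\R\setminus\{0\}$,
\item[(G4)] $\|F_0\|_{\ED((0,\infty))}<\infty$.
\end{itemize}
\end{definition}

\subsection{Small BGK waves}\label{SecWaves}

For a function $F$ of the energy, let $G_F(p):=\int_\R F(v^2/2-p)\,dv$. The set $\BGK^0$ of centered one-well BGK waves \cite{BGK} consists of the pairs $(F,\phi)$ such that $\phi\in C^2(\T)$ is even, $\phi'<0$ on $(0,\pi)$, $\phi(\pi)=0$ and
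\begin{equation}\label{BGK}
\phi''=G_F(\phi)-1 .
\end{equation}
The steady state is $\mu=F(H)$, where $H:=v^2/2-\phi(x)$, and its amplitude is $A:=\phi(0)>0$.

\begin{definition}\label{DefBox}
The \emph{box} $\BB_{\eps_0}(\mu_0)$ is the set of $(F,\phi)\in\BGK^0$ such that
\begin{itemize}
\item[(B1)] $\|\langle v\rangle^2\partial_v[F(v^2/2)-\mu_0(v)]\|_{W^{1,\infty}}\le\eps_0$,
\item[(B2)] $A\le\eps_0$,
\item[(B3)] $\|F\|_{\ED([-A,\infty))}+\|\phi\|_{H^6}\le2\|F_0\|_{\ED((0,\infty))}$.
\end{itemize}
\end{definition}

Let $(F_s,\phi_s)$ be a $C^1$ family in $\BGK^0$ which passes through $(F,\phi)$ at $s=0$, and denote by a dot the derivative at $s=0$. If $\dot F$ is Lipschitz, $\langle e\rangle\dot F$ is bounded and $\dot\phi\in C^2$, we call $(\dot F(H)-F'(H)\dot\phi,\ \dot\phi)$ a \emph{tangent vector}. The \emph{completed tangent space} is the closure of the set of tangent vectors in $(L^1\cap L^2)(\T\times\R)\times C^1(\T)$.

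\subsection{Main result}

The alternative depends on the condition
\begin{equation}\label{SC}\tag{SC}
\HM[\mu_0](k,\theta)=0\quad\text{for some $k\ne0$ and some $\theta$ with $\Im\theta<0$.}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.7]{BGHP}}]\label{main}
Let $\mu_0$ be as in Definition \ref{DefGerm}. There is $\eps_1(\mu_0)>0$ such that the following holds for all $\eps_0\le\eps_1$ and all $(F,\phi)\in\BB_{\eps_0}(\mu_0)$.

\smallskip\noindent{\bf(I)} If \eqref{SC} holds, then \eqref{LVP} has a nonzero solution $e^{\lambda t}(f_0,\psi_0)$ with $\Re\lambda>0$ and
\[
\Re\lambda=\max\{|\Im\theta|:\ \HM[\mu_0](k,\theta)=0,\ k\ne0,\ \Im\theta<0\}+o(1)\qquad(\eps_0\to0).
\]

\noindent{\bf(S)} If \eqref{SC} fails, then every solution of \eqref{LVP} with neutral datum $f_0\in L^1\cap L^2$, in particular with $\langle v\rangle^3f_0\in L^\infty$, is a sum of four solutions,
\[
f=f^{bgk}+f^{gal}+f^{odd}+f^{dyn},\qquad \psi=\psi^{bgk}+\psi^{gal}+\psi^{dyn},
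\]
where
\begin{itemize}
\item $(f^{bgk},\psi^{bgk})$ is time-independent and lies in the completed tangent space of $\BGK^0$ at $(F,\phi)$;
\item $f^{gal}=[\alpha\partial_x+\beta(\partial_v+t\partial_x)]\mu$ and $\psi^{gal}=(\alpha+\beta t)\phi'$ for two constants $\alpha,\beta$;
\item $f^{odd}=\sgn(v)g(H)\mathbf 1_{H>0}$ is time-independent, and has no density and no field;
\item the field $E^{dyn}=-\partial_x\psi^{dyn}$ satisfies
\begin{equation}\label{Damping}
\int_0^\infty\|E^{dyn}(t)\|_{L^2_x}^2\,dt\le C(\mu_0)\,A^{-1}\|f^{dyn}(0)\|_{L^2_{x,v}}^2<\infty .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item In \cite{BGHP} the data satisfy $\langle v\rangle^3f_0\in L^\infty$, and the factor $A^{-1}$ appears in the proof rather than in the statement.
\item The tangent space of \cite[Section 7.2]{BGHP} consists of the functions $g(H)-F'(H)U$ which solve the linearized Poisson equation with potential $U$, where $g$ is H\"older, $\langle e\rangle g$ is bounded, and $U\in H^2$ is even and vanishes at $\pi$. It contains our tangent vectors and is also completed in $L^1\cap L^2$. So our statement on $f^{bgk}$ implies theirs.
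\item The paper \cite{BGHP} has further results, such as a count of the unstable eigenvalues and an extension to equilibria that are not even in $v$. We do not treat those.
\end{enumerate}
\end{remark}

\subsection{Prior work}

Guo and Strauss \cite{GuoStr} proved that small waves bifurcating from an unstable homogeneous state are unstable, and Lin \cite{Lin} proved instability under perturbations of doubled period. Guo and Lin \cite{GuoLin} constructed spectrally stable waves whose profile is flat near the trapped region. For monotone profiles and a nonuniform background charge, Landau damping is proved in \cite{Des,HadMor,Weder}.

To our knowledge the only proof of Theorem \ref{main} is that of \cite{BGHP}. The same method is applied to the Vlasov--HMF model in \cite{HMF}. That proof splits the dielectric operator into static, outer and inner parts. It expands each part at the trapping frequency $\sqrt A$, comparing the orbits with those of the pendulum, and reduces the operator to two scalar functions by Schur complements. The modulation rests on a parametrization of $\BGK^0$ by Abel inversion and on two nondegeneracy conditions, which are checked separately.

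We keep the general framework of \cite{BGHP}, although we use none of its results. The dielectric operator goes back to \cite{Goldman,Lin,GuoLin}. From \cite{BGHP} we take the space-time bound for the freely transported field (a smoothing estimate in the sense of Kato \cite{Kato}), the orthogonality conditions \eqref{Prepared}, and their use to cancel a double pole before applying the Paley--Wiener theorem. Lemma \ref{LemCauchy} is standard, and a version of \eqref{dtheta} for free orbits is in \cite[Appendix A]{BGHP}.

\subsection{Main ideas of the proof}

\subsubsection{An exact form of the potential}
After a change of the space variable, the first integral of \eqref{BGK} makes $\phi$ exactly a cosine (Lemma \ref{LemPot}). The time element along an orbit is then a monotone function of the energy. This gives all the information we need on the trajectories, free and trapped alike.

\subsubsection{One spectral density}
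We collect all orbits and all harmonics in a single density $S(\nu)$, and prove one H\"older estimate for it (Proposition \ref{PropS}). Pointwise convergence of $S$ then gives uniform convergence of the dielectric operator to that of the germ. No rate is needed.

\subsubsection{Positivity in place of expansion}
If \eqref{SC} fails, then $F_0'(0)>0$, and so $S(\nu)\ge0$ for small $\nu$. In \cite[Proposition 6.3]{BGHP}, positivity of spectral weights is applied to the scalar functions which come out of the expansion. We apply it to the full operator, through the identity \eqref{Energy}, and this makes the expansion unnecessary. The mechanism is the familiar one by which a continuous spectrum of definite energy sign produces no instability; see \cite{HagMor}. The resolvent estimate (Proposition \ref{PropRes}) follows by contradiction, as is usual for limiting absorption principles \cite{Agmon}. The lower bounds used for it also give the two nondegeneracy conditions of the modulation.

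\section{Notations and basic results}

\subsection{Conventions}

The germ $\mu_0$ is fixed, $\eps_0$ is small and $(F,\phi)\in\BB_{\eps_0}(\mu_0)$. The constants $c,C>0$, and those implicit in $\lesssim$ and $\simeq$, depend only on $\mu_0$ and on any displayed subscript. The symbol $o(1)$ refers to $\eps_0\to0$, uniformly over the box. On phase space, $F'$ stands for $F'(H)$. We use the Laplace variable $\lambda=i\theta$ in $\C_+:=\{\Re\lambda>0\}$, and from now on $\theta$ denotes an angle.

Potentials belong to the complex Hilbert space $\X=H^1(\T)/\C$, with
\[
(\psi,\chi):=\int_\T\psi'\,\overline{\chi'}\,dx,\qquad \|\psi\|:=\|\psi'\|_{L^2},\qquad\text{so that}\qquad |\psi(x)-\psi(\tilde x)|\le|x-\tilde x|^{1/2}\|\psi\| .
\]
We choose representatives of mean zero unless stated otherwise, and $\|\cdot\|$ also denotes the operator norm on $\X$. Let $\X_1:=\operatorname{span}\{\cos x,\sin x\}$. The potential $\Psi f\in\X$ of a neutral $f\in L^1$ is defined by $(\Psi f)''=\int f\,dv$, that is,
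\begin{equation}\label{DefPsi}
(\Psi f,\chi)=-\iint f\,\overline\chi\,dx\,dv .
\end{equation}
The operator $\Psi$ is bounded into $W^{2,1}(\T)$, hence compact into $\X$.

Let $e^{tD}$ be the composition with the flow of $D$, which preserves area. Then \eqref{LVP} reads $\partial_tf+Df+F'D\Psi f=0$. Since $|vF'|\lesssim\langle v\rangle^{-3}$, the last term is a bounded operator on the neutral functions of $L^1\cap L^2$. Each datum in this space therefore has a unique mild solution, which grows at most exponentially.

We write $\widehat g(\lambda)=\int_0^\infty e^{-\lambda t}g(t)\,dt$ and use the Paley--Wiener theorem for functions with values in a Hilbert space \cite[Section 1.8]{ABHN}. It says that $g\mapsto\widehat g$ is a bijection from $L^2(\R_+)$ onto the holomorphic functions on $\C_+$ for which $\sup_{a>0}\int_\R\|\widehat g(a+ib)\|^2db$ is finite, and that this supremum equals $2\pi\|g\|_{L^2}^2$.

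\subsection{The germ}

Let $M_0(\lambda)$ be the Fourier multiplier on $\X$ with symbol
\begin{equation}\label{Defh}
h_k(\lambda):=\HM[\mu_0](k,-i\lambda)=1-\frac1{k^2}\int_\R\frac{ikv}{\lambda+ikv}F_0'(v^2/2)\,dv .
\end{equation}

\begin{lemma}\label{LemGerm}
The $h_k$ are holomorphic in $\C_+$ and continuous on $\overline{\C_+}$. They satisfy $h_k(0)=1-k^{-2}$, and $h_k(\lambda)\to1$ as $|k|+|\lambda|\to\infty$. If \eqref{SC} fails, then their only zeros in $\overline{\C_+}$ are $h_{\pm1}(0)=0$, and there is $r=r(\mu_0)>0$ such that
\begin{equation}\label{Sign}
F'(e)\ge c\qquad\text{for }-A\le e\le r^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $h_k(\lambda)-1=k^{-2}(h_1(\lambda/|k|)-1)$. Moreover $h_1-1$ is the Laplace transform of $-i\int e^{-ivt}\mu_0'(v)\,dv$, which is integrable in $t$ because $\mu_0'\in H^1(\R)$. With (G1) and (G3), this gives everything except \eqref{Sign}. For $\lambda>0$,
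\[
h_1(\lambda)=h_1(\lambda)-h_1(0)=\int_\R\frac{\lambda^2F_0'(v^2/2)}{\lambda^2+v^2}\,dv
\]
is real, and $h_1(\lambda)/\lambda\to\pi F_0'(0)$ as $\lambda\to0$. If $h_1$ has no zero on $(0,\infty)$, it is positive there, so $F_0'(0)>0$ by (G2). Finally $|F'(0)-F_0'(0)|\le\eps_0$ by (B1), and $|F''|\lesssim1$ by (B3).
\end{proof}

\subsection{Angle-frequency coordinates}

Up to a null set, phase space is filled by three families of periodic orbits: the free ones $\sigma=\pm$, where $H>0$ and $\pm v>0$, and the trapped ones $\sigma=\tau$, where $H<0$. Let $\omega$ be $2\pi$ divided by the period. Let $\theta\in\T$ be $\omega$ times the time elapsed since the passage through $x=0$ (with $v>0$ if $\sigma=\tau$). On a free orbit $\omega$ is the mean speed, so that
\begin{equation}\label{Free}
v^2,\ \omega^2\in[2H,2H+2A],\qquad \partial_\theta x=v/\omega\qquad(\sigma=\pm).
\end{equation}
The Fourier coefficients of a function $g(x,v)$ along an orbit are
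\[
[g]_n:=\frac1{2\pi}\int_\T g\,e^{-in\theta}\,d\theta ,
\]
and $Pg:=[g]_0$ is the orbit average, viewed as a function on phase space. The projection $P$ preserves integrals and is a contraction on every $L^p$. It commutes with multiplication by functions of $H$, and with the reflections $x\mapsto-x$ and $v\mapsto-v$, which both reverse the flow. The first reflection preserves every orbit. The second preserves the trapped orbits and exchanges the two free families.

The next proposition is proved in Appendix \ref{AppTraj}.

\begin{proposition}\label{PropOrbits}\leavevmode
\begin{enumerate}
\item[(i)] On each family, $H\mapsto\omega$ is a $C^2$ diffeomorphism onto $I_\pm=(0,\infty)$ or $I_\tau=(0,\omega_*)$, where $\omega_*\simeq\sqrt A$. Thus $D=\omega\partial_\theta$ and $dx\,dv=J\,d\theta\,d\omega$, with $J:=\omega^{-1}|dH/d\omega|$. Moreover
\begin{equation}\label{BoundJ}
J+|\omega\partial_\omega J|\lesssim e^{-c\sqrt A/\omega}.
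\end{equation}
\item[(ii)] On a free orbit, $J^{-1}=\frac1{2\pi}\int_\T(\omega/|v|)^3dx$. If in addition $\omega\ge\delta\sqrt A$ with $\delta>0$, then $|v|\simeq_\delta\omega$.
\item[(iii)] Let $\psi\in\X$, $n\ne0$, $0<\eta\le1$ and $\omega,(1+\eta)\omega\in I_\sigma$. Then
\[
|[\psi]_n(\omega)|\lesssim|n|^{-1}\|\psi\|,\qquad |[\psi]_n((1+\eta)\omega)-[\psi]_n(\omega)|\lesssim\eta^{1/4}\|\psi\| .
\]
On the trapped family, $[\psi]_n\to0$ as $\omega\to\omega_*$.
\end{enumerate}
\end{proposition}

\section{Geometry of BGK waves}

\subsection{The potential}

\begin{lemma}\label{LemPot}
There is an odd diffeomorphism $x\mapsto y$ of $[-\pi,\pi]$ such that
\[
\phi=A\cos^2(y/2),\qquad dx=m\big(\sin^2(y/2)\big)\,dy,\qquad \|m-1\|_{C^2([0,1])}\lesssim A .
\]
In particular $\phi''(0)<0<\phi''(\pi)$. Moreover $\int_\R F'\,dv=-G_F'(\phi)=1+O(A)$.
\end{lemma}

\begin{proof}
By \eqref{BGK}, $(\phi')^2=W(\phi)$, where $W(p):=2\int_0^p(G_F-1)$. The function $W$ vanishes at $0$ and at $A$. The integral formula for its second divided difference at $0,A,p$ gives
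\[
W(p)=p(A-p)q(p),\qquad q(p):=-2\iint_{a,b\ge0,\ a+b\le1}G_F'(aA+bp)\,da\,db .
\]
By (B3), $\|G_F\|_{C^3([0,A])}\lesssim1$, hence $\|q\|_{C^2([0,A])}\lesssim1$. For $x\in[0,\pi]$, define $y\in[0,\pi]$ by $\phi=A\cos^2(y/2)$, and extend $y$ as an odd function. On $(0,\pi)$ we have $(\phi')^2=\phi(A-\phi)(y')^2$, so $y'=\sqrt{q(\phi)}$. By the mean value theorem, $q$ takes the value $1$. Thus $q=1+O(A)$. The same holds for $-G_F'$, since $q$ is an average of it. We take $m(z):=q(A(1-z))^{-1/2}$.
\end{proof}

\subsection{The tangent space}

\begin{lemma}\label{LemTangent}
Let $g$ and $U$ be real, with $g(H)\in L^1\cap L^2$, $U\in W^{2,1}(\T)$ even, $U(\pi)=0$ and $U''=\int_\R(g(H)-F'U)\,dv$. Then $(g(H)-F'U,\,U)$ lies in the completed tangent space.
\end{lemma}

\begin{proof}
Extend $F$ below $-A$ as a $C^3$ function, and let $b\in C_c^\infty(\R)$ be real. For small $s$, let $\Phi_s$ solve $\Phi_s''=G_{F+sb}(\Phi_s)-1$ with $\Phi_s(\pi)=\Phi_s'(\pi)=0$. Then $\Phi_0=\phi$, and $V:=\partial_s\Phi_s|_{s=0}$ solves
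\begin{equation}\label{EqV}
V''=G_F'(\phi)V+G_b(\phi),\qquad V(\pi)=V'(\pi)=0 .
\end{equation}
The critical points of $\phi$ are nondegenerate. So the first critical point of $\Phi_s$ to the left of $\pi$ is $\pi-\pi a_s$, where $a_s$ is $C^1$, $a_0=1$ and $\dot a=V'(0)/(\pi\phi''(0))$. The function $\Phi_s$ is symmetric about its critical points, hence has period $2\pi a_s$. Rescaling gives a family in $\BGK^0$ through $(F,\phi)$,
\[
e\mapsto a_s(F+sb)(a_s^2e),\qquad x\mapsto a_s^{-2}\Phi_s\big(\pi+a_s(x-\pi)\big).
\]
It defines a tangent vector, with
\[
\dot F=b+\dot a\,(F+2eF'),\qquad \dot\phi=V+\dot a\,\big((x-\pi)\phi'-2\phi\big)\quad\text{on }[0,2\pi].
\]
Now choose $b_j\in C_c^\infty(\R)$ with $b_j(H)\to g(H)$ in $L^1\cap L^2$. This is possible because the image of $dx\,dv$ under $H$ is a Radon measure. Then $G_{b_j}(\phi)\to G_g(\phi)$ in $L^1(\T)$. Since $U$ solves \eqref{EqV} with $b=g$, Gronwall's lemma gives $V_j\to U$ in $C^1([0,2\pi])$. As $U'(0)=0$, we get $\dot a_j\to0$, and the tangent vectors converge to $(g(H)-F'U,U)$.
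\end{proof}

\section{Study of the dielectric operator}

\subsection{Definition}

For $\lambda\in\C_+$, let $(\lambda+D)^{-1}=\int_0^\infty e^{-\lambda t}e^{-tD}dt$, acting on $L^1\cap L^2$. The dielectric operator on $\X$ and its static value are
\begin{equation}\label{DefM}
M(\lambda):=I+\Psi(\lambda+D)^{-1}F'D,\qquad M(0):=I+\Psi F'(1-P).
\end{equation}

\begin{lemma}\label{LemDisp}
The operator $M$ is holomorphic in $\C_+$, and $M(\lambda)$ is invertible as soon as it is injective. If it is not invertible, then \eqref{LVP} has a nonzero solution $e^{\lambda t}(f_0,\psi_0)$. For every solution $(f,\psi)$ of \eqref{LVP} and for $\Re\lambda$ large,
\begin{equation}\label{Disp}
M(\lambda)\widehat\psi(\lambda)=\widehat{\psi^o}(\lambda),\qquad \psi^o(t):=\Psi e^{-tD}f(0).
\end{equation}
\end{lemma}

\begin{proof}
The resolvent is holomorphic and $M(\lambda)-I$ is compact, so the Fredholm alternative applies. If $M(\lambda)\psi_0=0$, then $f_0:=-(\lambda+D)^{-1}F'D\psi_0$ is neutral and $\Psi f_0=\psi_0$, so $e^{\lambda t}(f_0,\psi_0)$ is a solution. For \eqref{Disp}, apply $\Psi$ to $\widehat f=(\lambda+D)^{-1}(f(0)-F'D\widehat\psi)$.
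\end{proof}

\subsection{The spectral density}

Given $\psi,\chi\in\X$, set $s_{\sigma,n}(\omega):=F'J\,[\psi]_n\overline{[\chi]_n}$ on $I_\sigma$, and $s_{\sigma,n}:=0$ elsewhere. By \eqref{DefPsi} and Parseval's identity on each orbit,
\[
(M(\lambda)\psi,\chi)=(\psi,\chi)-2\pi\sum_\sigma\sum_{n\ne0}\int_0^\infty\frac{in\omega}{\lambda+in\omega}\,s_{\sigma,n}(\omega)\,d\omega,\qquad\lambda\in\C_+\cup\{0\}.
\]
The series converges absolutely by Proposition \ref{PropOrbits}(iii). Substituting $\nu=n\omega$, we obtain
\begin{equation}\label{MS}
M(\lambda)=I-\int_\R\frac{i\nu\,S(\nu)}{\lambda+i\nu}\,d\nu=M(0)+\lambda\int_\R\frac{S(\nu)}{\lambda+i\nu}\,d\nu,
\end{equation}
where the \emph{spectral density} $S$ is defined by
\begin{equation}\label{DefS}
(S(\nu)\psi,\chi):=2\pi\sum_\sigma\ \sum_{n:\,n\nu>0}\frac1{|n|}\,s_{\sigma,n}(\nu/n).
\end{equation}
The operators $S(\nu)$ and $M(0)=I-\int S$ are self-adjoint. The reflection $v\mapsto-v$ gives $s_{\pm,-n}=s_{\mp,n}$ and $s_{\tau,-n}=s_{\tau,n}$, so $S$ is even in $\nu$.

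\begin{proposition}\label{PropS}
For $\nu\ne0$ and $0<\eta\le1$,
\begin{equation}\label{BoundS}
\|S(\nu)\|+\eta^{-1/16}\|S((1+\eta)\nu)-S(\nu)\|\lesssim\langle\nu\rangle^{-7/4}e^{-c\sqrt A/|\nu|}.
\end{equation}
\end{proposition}

\begin{proof}
On every family, $\langle H\rangle\simeq\langle\omega\rangle^2$ and $|\omega\partial_\omega H|=\omega^2J$. So (B3) and \eqref{BoundJ} give
\[
|F'J|+|\omega\partial_\omega(F'J)|\lesssim B(\omega):=\langle\omega\rangle^{-4}e^{-c\sqrt A/\omega}.
\]
Let $\|\psi\|=\|\chi\|=1$ and $\tilde\omega=(1+\eta)\omega$. After halving $c$, Proposition \ref{PropOrbits}(iii) yields
\[
|s_{\sigma,n}(\omega)|+|s_{\sigma,n}(\tilde\omega)|\lesssim n^{-2}B(\omega),\qquad |s_{\sigma,n}(\tilde\omega)-s_{\sigma,n}(\omega)|\lesssim|n|^{-1}\eta^{1/4}B(\omega).
\]
The second bound remains true across $\omega_*$, because $s_{\tau,n}$ tends to $0$ there. Interpolating with weights $3/4$ and $1/4$, the increment is $O(|n|^{-7/4}\eta^{1/16}B(\omega))$. We conclude with \eqref{DefS} and
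\[
\sum_{n\ge1}n^{-11/4}B(|\nu|/n)\le e^{-c\sqrt A/|\nu|}\sum_{n\ge1}n^{-11/4}\min\{1,n^4\nu^{-4}\}\lesssim\langle\nu\rangle^{-7/4}e^{-c\sqrt A/|\nu|}.\qedhere
\]
\end{proof}

\begin{corollary}\label{CorM}
Let $N:=\int_\R\nu^{-2}S(\nu)\,d\nu$. Uniformly in $\lambda\in\C_+\cup\{0\}$,
\begin{gather}
\|M(\lambda)-M_0(\lambda)\|=o(1),\label{Conv}\\
\|M(\lambda)-M(0)-\lambda^2N\|\lesssim|\lambda|^3/A,\qquad\|N\|\lesssim A^{-1/2}.\label{Taylor}
\end{gather}
\end{corollary}

\begin{proof}
By \eqref{Defh}, $M_0$ satisfies the first equality in \eqref{MS} with the density
\[
S_0(\nu)e^{ikx}=|k|^{-3}F_0'\big(\nu^2/(2k^2)\big)e^{ikx}.
\]
This is formula \eqref{DefS} for the profile $F_0$ and two free families with $x=\pm\theta$, $H=\omega^2/2$ and $J=1$.

Take any sequence of waves with $\eps_0\to0$, and fix $\omega>0$. Eventually $\omega\notin I_\tau$. On the free orbits of frequency $\omega$, \eqref{Free} and Proposition \ref{PropOrbits}(ii) show that $x\mp\theta\to0$ uniformly, $J\to1$ and $H\to\omega^2/2$. By (B1) and (B3), $F'(H)\to F_0'(\omega^2/2)$. So each term of \eqref{DefS} converges in operator norm. The $n$-th term is $O(|n|^{-3})$, hence $\|S(\nu)-S_0(\nu)\|\to0$ for every $\nu\ne0$.

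It follows that $S_0$ satisfies \eqref{BoundS} with $A=0$. By dominated convergence, $\int\|S-S_0\|\,d\nu$ and $\int\nu^2\|S-S_0\|^2d\nu$ tend to $0$. The first limit gives \eqref{Conv} at $\lambda=0$. For $\lambda\in\C_+$, apply Lemma \ref{LemCauchy} to $\nu\,((S-S_0)(\nu)\psi,\chi)$ with unit vectors $\psi,\chi$. This gives $\|M-M_0\|\lesssim\rho^{1/16}+\rho^{-1/2}o(1)$ for every $\rho>0$, and \eqref{Conv} follows.

The bound on $N$ is immediate from \eqref{BoundS}. Insert
\[
\frac1{\lambda+i\nu}=\frac1{i\nu}+\frac\lambda{\nu^2}-\frac{\lambda^2}{\nu^2(\lambda+i\nu)}
\]
in the last integral of \eqref{MS}. The first term contributes nothing, since $S$ is even. With $\nu=\sqrt A\,z$ we get
\[
M(\lambda)-M(0)-\lambda^2N=-\frac{\lambda^3}{A}\int_\R\frac{z^{-2}S(\sqrt A\,z)}{\lambda/\sqrt A+iz}\,dz .
\]
The integral is $O(1)$ by \eqref{BoundS} and Lemma \ref{LemCauchy} with $\rho=1$.
\end{proof}

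\subsection{The freely transported field}

Since $\phi'=Dv$, we have $P\phi'=0$. We may therefore define a real function $\zeta$ on phase space by
\begin{equation}\label{DefZeta}
D^2\zeta=\phi',\quad P\zeta=0;\qquad\text{then}\quad[\zeta]_n=-(n\omega)^{-2}[\phi']_n\ \ (n\ne0),\qquad D\zeta=v-Pv .
\end{equation}
By \eqref{BoundJ}, $\int(\omega^{-2}+\omega^{-4})J\,d\omega$ is finite, so $\zeta$ and $D\zeta$ belong to $L^2(\T\times\R)$.

\begin{lemma}\label{LemFree}
Let $w\in L^1\cap L^2$ with $Pw=0$, and let $Z(t):=\iint\zeta\,e^{-tD}w\,dx\,dv$. Then
\[
\|\Psi e^{-tD}w\|_{L^2(\R;\X)}\lesssim\|w\|_{L^2},\qquad\|Z\|_{L^2(\R)}\lesssim A^{-1}\|\phi'\|\,\|w\|_{L^2}.
\]
\end{lemma}

\begin{proof}
By truncation in $H$ and Fatou's lemma, we may assume that $w$ has bounded support. Write $[\chi]_n=(\chi,k_n)$, where $k_n(\omega)\in\X$ and $\|k_n\|\lesssim|n|^{-1}$. By \eqref{DefPsi} and Parseval's identity,
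\[
\Psi e^{-tD}w=-2\pi\sum_\sigma\sum_{n\ne0}\int_{I_\sigma}e^{-in\omega t}[w]_n\,k_n\,J\,d\omega .
\]
By Plancherel's theorem, the norm of the $n$-th term in $L^2(\R;\X)$ is at most
\[
C|n|^{-1/2}\sup_\omega\big(J^{1/2}\|k_n\|\big)\,\big\|J^{1/2}[w]_n\big\|_{L^2(I_\sigma)}\lesssim|n|^{-3/2}\|w\|_{L^2},
\]
which is summable. For $Z$, replace $k_n$ by the scalar $-\overline{[\zeta]_n}$, and note that \eqref{BoundJ} gives $J^{1/2}|[\zeta]_n|\lesssim A^{-1}|n|^{-3}\|\phi'\|$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The unstable case}

Assume \eqref{SC}, and let $\mathcal Z$ be the set of points of $\C_+$ at which some $h_k$ vanishes. By Lemma \ref{LemGerm}, $\mathcal Z$ has finitely many points in each half-plane $\Re\lambda\ge a>0$. Choose $\lambda_*\in\mathcal Z$ with maximal real part, say $h_k(\lambda_*)=0$. Then $\Re\lambda_*$ is the maximum in (I).

Let $\Delta\subset\C_+$ be a closed disc centered at $\lambda_*$, whose radius $\rho$ is so small that $\Delta\cap\mathcal Z=\{\lambda_*\}$. On $\partial\Delta$ we have $\|M_0^{-1}\|\le C_\rho$. By \eqref{Conv}, $\|M^{-1}\|\le2C_\rho$ there when $\eps_0$ is small. If $M$ were invertible on all of $\Delta$, the maximum principle would give $\|M(\lambda_*)^{-1}\|\le2C_\rho$. But $\|M(\lambda_*)e^{ikx}\|=o(1)$ by \eqref{Conv}. Hence, for $\eps_0$ small in terms of $\rho$, $M(\lambda)$ fails to be invertible at some $\lambda\in\Delta$, and Lemma \ref{LemDisp} gives a growing mode. As $\rho$ can be taken arbitrarily small, this proves (I).

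\subsection{Resolvent estimates}

\emph{In the rest of this section and in Section \ref{SecMod}, we assume that \eqref{SC} fails.} Let $r$ be as in \eqref{Sign}, let $u:=\phi'/\|\phi'\|$, and let $\psi_{ev}$ denote the even part of $\psi\in\X$.

\begin{lemma}\label{LemPos}\leavevmode
\begin{enumerate}
\item[(i)] If $|\nu|\le r$, then $S(\nu)\ge0$. If $0<\delta\sqrt A\le|\nu|\le r$ and $\chi\in\X_1$, then $(S(\nu)\chi,\chi)\ge c_\delta\|\chi\|^2$.
\item[(ii)] $M(0)u=0$, and $(M(0)\psi,\psi)\gtrsim\sqrt A\,\|\psi_{ev}\|^2$ for all $\psi\in\X$.
\item[(iii)] $u=-\pi^{-1/2}\sin x+o(1)$ in $\X$, and $(Nu,u)\gtrsim A^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $0<\nu\le r$. The orbits which occur in \eqref{DefS} have $\omega\le r$, hence $H\le r^2$ and $F'\ge c$. So every term of $(S(\nu)\chi,\chi)$ is nonnegative.

For $\chi=a\cos x+b\sin x$ and $\nu\ge\delta\sqrt A$, we keep only the two free orbits with $n=1$. On them $x=\pm X(\theta)$, where $X$ is odd and maps $[0,\pi]$ onto itself. By Proposition \ref{PropOrbits}(ii), $J\simeq_\delta1$ and $X'\simeq_\delta1$. Hence $\sin X\simeq_\delta\sin\theta$ on $[0,\pi]$. Now $[\chi]_1=a\gamma_1\mp ib\gamma_2$, where
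\[
\gamma_1=\frac1\pi\int_0^\pi\cos X\cos\theta\,d\theta=\frac1\pi\int_0^\pi X'\sin X\sin\theta\,d\theta,\qquad\gamma_2=\frac1\pi\int_0^\pi\sin X\sin\theta\,d\theta .
\]
Both numbers are at least $c_\delta$, and the two values of $|[\chi]_1|^2$ add up to $2|a|^2\gamma_1^2+2|b|^2\gamma_2^2$.

(ii) Differentiating \eqref{BGK} gives $\Psi(F'\phi')=-\phi'$. Since $P\phi'=0$, we get $M(0)\phi'=0$. Subtracting a multiple of the odd function $\phi'$ from $\psi$ therefore changes neither side of the inequality. As $\int\phi'\sin x\,dx<0$, we may thus assume that $\psi=a\cos x+\tilde\psi$ with $\tilde\psi\perp\X_1$. By \eqref{DefM} and Lemma \ref{LemPot},
\[
(M(0)\psi,\psi)=\|\psi\|^2-\iint F'|\psi|^2+\iint F'|P\psi|^2\ge\tfrac34\|\tilde\psi\|^2-CA\|\psi\|^2+\iint F'|P\psi|^2 .
\]
On $\{H\ge r^2\}$ we have $\omega/|v|=1+O(A)$ by \eqref{Free}. Since $\psi$ has mean zero, $P\psi=\frac1{2\pi}\int\psi\,\frac{\omega}{|v|}\,dx=O(A)\|\psi\|$ there, and this region contributes $O(A^2)\|\psi\|^2$.

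On $\{H\le r^2\}$ we have $F'\ge c$, and we keep only the part $\{H\le-7A/8\}$. By Lemma \ref{LemPot}, this part has area $\simeq\sqrt A$, and $\cos x\ge1/2$ on it. So $|P\psi|^2\ge|a|^2/8-C\|\tilde\psi\|^2$ there. Altogether,
\[
(M(0)\psi,\psi)\ge\big(\tfrac34-C\sqrt A\big)\|\tilde\psi\|^2+c\sqrt A\,|a|^2-CA\|\psi\|^2\gtrsim\sqrt A\,\|\psi\|^2\ge\sqrt A\,\|\psi_{ev}\|^2 .
\]

(iii) By (ii) and \eqref{Conv}, $\|M_0(0)u\|=o(1)$. Since $h_k(0)\ge3/4$ for $|k|\ge2$, $u$ is within $o(1)$ of $\X_1$. It is an odd unit vector, negative on $(0,\pi)$, which gives the first claim. By (i) with $\delta=1$ and \eqref{BoundS},
\[
(N\sin,\sin)\ge c\int_{\sqrt A}^r\nu^{-2}\,d\nu-C\gtrsim A^{-1/2}.
\]
Since $\|N\|\lesssim A^{-1/2}$, the same bound holds for $u$.
\end{proof}

\begin{proposition}\label{PropRes}
If $\eps_0$ is small enough, then for all $\lambda\in\C_+$ and $\psi\in\X$,
\begin{equation}\label{Res}
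\|\psi\|\lesssim\frac1{\sqrt A}\,\|M(\lambda)\psi\|+\frac{\sqrt A}{|\lambda|^2}\,|(M(\lambda)\psi,u)| .
\end{equation}
In particular $M(\lambda)$ is invertible.
\end{proposition}

\begin{proof}
Suppose not. Then there is a sequence of waves with $\eps_0\to0$, with points $\lambda\in\C_+$ and unit vectors $\psi$, along which
\begin{equation}\label{Contra}
\|M(\lambda)\psi\|=o(\sqrt A),\qquad \sqrt A\,\lambda^{-2}(M(\lambda)\psi,u)=o(1).
\end{equation}
By \eqref{Conv}, $\|M_0(\lambda)\psi\|\to0$. By Lemma \ref{LemGerm}, $|h_k|\ge c$ on $\overline{\C_+}$ for $|k|\ge2$, and $h_{\pm1}$ is bounded away from zero outside any neighborhood of $0$. Hence $\lambda\to0$ and, along a subsequence, $\psi$ converges to a unit vector $\chi\in\X_1$. After a further extraction we are in one of two cases.

\smallskip
\noindent\emph{Case 1: $|\lambda|\ge\delta\sqrt A$ for a fixed $\delta>0$.} By \eqref{MS},
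\begin{equation}\label{Energy}
\Re\frac{(M(\lambda)\psi,\psi)}\lambda=\frac{\Re\lambda}{|\lambda|^2}\,(M(0)\psi,\psi)+\int_\R\frac{\Re\lambda}{|\lambda+i\nu|^2}\,(S(\nu)\psi,\psi)\,d\nu .
\end{equation}
The left side tends to $0$ by \eqref{Contra}. The first term on the right is nonnegative by Lemma \ref{LemPos}(ii). The Poisson kernel in the integral has total mass $\pi$. Its mass on $\{|\nu|\ge|\lambda|\}$ is exactly $\pi/2$, and its mass on $\{|\nu|\ge r\}$ tends to $0$. Since $\|S\|\lesssim1$, we may replace $\psi$ by $\chi$ and restrict to $|\nu|\le r$, with an error $o(1)$. By Lemma \ref{LemPos}(i), the integral is then at least $c_\delta\pi/2-o(1)$. This is a contradiction.

\smallskip
\noindent\emph{Case 2: $|\lambda|=o(\sqrt A)$.} By \eqref{Taylor}, $\|M(\lambda)-M(0)\|=o(\sqrt A)$. So $(M(0)\psi,\psi)=o(\sqrt A)$, and Lemma \ref{LemPos}(ii) shows that $\chi$ is odd. By Lemma \ref{LemPos}(iii), $\psi=bu+o(1)$ for a constant $b$ with $|b|=1$. Since $(M(0)\psi,u)=0$, \eqref{Taylor} gives
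\[
\sqrt A\,\lambda^{-2}(M(\lambda)\psi,u)=\sqrt A\,(N\psi,u)+O\big(|\lambda|/\sqrt A\big)=b\sqrt A\,(Nu,u)+o(1).
\]
By Lemma \ref{LemPos}(iii) the right side stays away from $0$, which contradicts \eqref{Contra}.
\end{proof}

\subsection{The stable case for well-prepared data}

\begin{proposition}\label{PropDamp}
Let $w\in L^1\cap L^2$ satisfy
\begin{equation}\label{Prepared}
Pw=0,\qquad\iint w\,\zeta\,dx\,dv=\iint w\,D\zeta\,dx\,dv=0 .
\end{equation}
Then the solution of \eqref{LVP} with datum $w$ satisfies $\|\psi\|_{L^2(\R_+;\X)}\lesssim A^{-1/2}\|w\|_{L^2}$.
\end{proposition}

\begin{proof}
Let $\psi^o=\Psi e^{-tD}w$, and let $Z$ be as in Lemma \ref{LemFree}. Taylor's formula along the orbits reads
\[
e^{tD}\zeta=\zeta+tD\zeta+\int_0^t(t-s)\,e^{sD}\phi'\,ds .
\]
Integrate this against $w$. By \eqref{Prepared} and \eqref{DefPsi}, $Z(t)=-\int_0^t(t-s)(\psi^o(s),\phi')\,ds$, that is, $(\widehat{\psi^o},\phi')=-\lambda^2\widehat Z$. So \eqref{Res} gives, on all of $\C_+$,
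\[
\|M(\lambda)^{-1}\widehat{\psi^o}(\lambda)\|\lesssim A^{-1/2}\|\widehat{\psi^o}(\lambda)\|+A^{1/2}\|\phi'\|^{-1}|\widehat Z(\lambda)| .
\]
By Lemma \ref{LemFree} and the Paley--Wiener theorem, the holomorphic function $M^{-1}\widehat{\psi^o}$ is the Laplace transform of a function whose norm in $L^2(\R_+;\X)$ is $O(A^{-1/2}\|w\|_{L^2})$. By \eqref{Disp} and the uniqueness of Laplace transforms, that function is $\psi$.
\end{proof}

\section{Modulation theory}\label{SecMod}

It remains to reduce general data to data satisfying \eqref{Prepared}.

\begin{proof}[End of the proof of Theorem \ref{main}(S)]
Let $f_0\in L^1\cap L^2$ be neutral. By linearity we take it real.

\smallskip
\noindent\emph{Step 1: the stationary part.} The function $Pf_0$ is neutral and even in $x$. By \eqref{DefM}, $M(0)$ preserves the even functions, and it is coercive on them by Lemma \ref{LemPos}(ii). So there is a unique even $U\in\X$ with $M(0)U=\Psi Pf_0$. It is real, and we normalize it by $U(\pi)=0$. Set
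\[
f^{st}:=Pf_0-F'(1-P)U\in L^1\cap L^2 .
\]
Then $Pf^{st}=Pf_0$, and \eqref{DefM} gives $\Psi f^{st}=\Psi Pf_0-(M(0)-I)U=U$. In particular $U\in W^{2,1}$. Since $f^{st}+F'U$ is constant on orbits, $(f^{st},U)$ is a time-independent solution of \eqref{LVP}.

\smallskip
\noindent\emph{Step 2: the Galilean part.} By direct substitution, $(\partial_x\mu,\phi')$ and $(\partial_v\mu+t\partial_x\mu,\,t\phi')$ solve \eqref{LVP}. By \eqref{DefZeta},
\[
\partial_x\mu=-F'D^2\zeta,\qquad(1-P)\partial_v\mu=F'D\zeta .
\]
For constants $\alpha,\beta$, let $w:=f_0-f^{st}-\alpha\,\partial_x\mu-\beta(1-P)\partial_v\mu$. Then $w\in L^1\cap L^2$ and $Pw=0$. Integrating by parts along the orbits,
\[
\iint w\,\zeta=\iint(f_0-f^{st})\zeta-\alpha\,\mathfrak n,\qquad\iint w\,D\zeta=\iint(f_0-f^{st})D\zeta-\beta\,\mathfrak n,
\]
where $\mathfrak n:=\iint F'(D\zeta)^2$. By Parseval's identity and \eqref{DefS}, $\mathfrak n=(N\phi',\phi')$, which is positive by Lemma \ref{LemPos}(iii). So there is exactly one choice of $\alpha,\beta$ for which $w$ satisfies \eqref{Prepared}. This choice defines $(f^{gal},\psi^{gal})$.

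\smallskip
\noindent\emph{Step 3: conclusion.} We now have $f_0=(f^{st}-\beta P\partial_v\mu)+f^{gal}(0)+w$. The function $f^{st}-\beta P\partial_v\mu+F'U$ is constant on orbits. So its even part in $v$ is a function $\tilde g(H)\in L^1\cap L^2$, and its odd part has the form
\[
f^{odd}:=\sgn(v)g(H)\mathbf 1_{H>0}.
\]
This odd part is a time-independent solution with no density. Set $(f^{bgk},\psi^{bgk}):=(\tilde g(H)-F'U,\,U)$. As $P\partial_v\mu$ is odd in $v$, $f^{bgk}$ has the same density as $f^{st}$. Hence $(f^{bgk},\psi^{bgk})$ is a time-independent solution, and it lies in the completed tangent space by Lemma \ref{LemTangent}.

Finally let $(f^{dyn},\psi^{dyn})$ be the solution with datum $w$. The four solutions add up to $f$ at $t=0$, hence at all times. Proposition \ref{PropDamp} gives \eqref{Damping}.
\end{proof}

\appendix

\section{Trajectories of the electrons}\label{AppTraj}

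\begin{proof}[Proof of Proposition \ref{PropOrbits}]
Let $\kappa:=1+H/A$ and $d:=|H|/A$. In the variable $y$ of Lemma \ref{LemPot}, the orbits are the curves $v^2=2A(\kappa-\sin^2(y/2))$. We parametrize them by $s\in[0,2\pi]$. On free orbits we set $y=\pm s$. On trapped orbits we set $\sin(y/2)=\sqrt\kappa\sin s$ and $v=\sqrt{2A\kappa}\cos s$. Then $dt=dx/v=\ell\,ds/\sqrt{2A}$, where
\[
\ell(s,\kappa)=\frac{m(\sin^2(s/2))}{\sqrt{\kappa-\sin^2(s/2)}}\quad\text{(free)},\qquad\ell(s,\kappa)=\frac{2m(\kappa\sin^2s)}{\sqrt{1-\kappa\sin^2s}}\quad\text{(trapped)}.
\]
Let $j\in\{0,1,2\}$. Since $m-1$ is small in $C^2$, the $j$-th derivative of $m(z)(1-z)^{-1/2}$ is positive and comparable to $(1-z)^{-1/2-j}$. Also $1-\kappa\sin^2s\simeq d+\cos^2s$ for $0<\kappa<1$. In the free and trapped cases respectively, we get
\[
(-\partial_\kappa)^j\ell\simeq\big(d+\cos^2(s/2)\big)^{-1/2-j},\qquad\partial_\kappa^j\ell\simeq(\sin s)^{2j}\big(d+\cos^2s\big)^{-1/2-j}.
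\]
Thus $\partial_\kappa\ell$ has a constant sign on each family, and $L(\kappa):=\int_0^{2\pi}\ell\,ds$ satisfies
\begin{equation}\label{BoundL}
\begin{aligned}
&L\simeq\log(2/d),\quad|L'|\simeq d^{-1},\quad|L''|\simeq d^{-2}&&\text{if }d\le1,\\
&|L^{(j)}|\simeq d^{-1/2-j}\quad(j=0,1,2)&&\text{if }d\ge1.
\end{aligned}
\end{equation}

(i) Since $\omega=2\pi\sqrt{2A}/L$, the first assertion follows from \eqref{BoundL}. The area element is $dx\,dv=|dH|\,dt=J\,d\theta\,d\omega$, and
\[
J=\frac{L^3}{8\pi^2|L'|},\qquad\omega\partial_\omega=-\frac L{L'}\,\partial_\kappa,\qquad\omega\partial_\omega J=J\Big(\frac{LL''}{(L')^2}-3\Big).
\]
If $d\le1$, then $J+|\omega\partial_\omega J|\lesssim dL^4\lesssim\sqrt d\lesssim e^{-cL}$. If $d\ge1$, then $J$, $|\omega\partial_\omega J|$ and $L$ are all $O(1)$. Since $L\simeq\sqrt A/\omega$, this proves \eqref{BoundJ}.

(ii) The formula for $J$ follows by differentiating $2\pi/\omega=\int_\T(2H+2\phi)^{-1/2}dx$ in $H$. If $\omega\ge\delta\sqrt A$, then $L\lesssim_\delta1$, so $H\gtrsim_\delta A$ by \eqref{BoundL}. Now \eqref{Free} gives $|v|\simeq_\delta\omega$.

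(iii) We have $\theta(s)=2\pi L^{-1}\int_0^s\ell$. Hence, at fixed $s$,
\begin{equation}\label{dtheta}
\omega\partial_\omega\theta=\theta-\frac{2\pi}{L'}\int_0^s\partial_\kappa\ell .
\end{equation}
Because $\partial_\kappa\ell$ has a constant sign, this is a difference of two numbers in $[0,2\pi]$. Let $(x(s),\theta(s))$ and $(\tilde x(s),\tilde\theta(s))$ describe the orbits of frequencies $\omega$ and $(1+\eta)\omega$. We have just shown that $|\theta-\tilde\theta|\le2\pi\eta$.

On free orbits $x=\tilde x$. On trapped orbits $|\omega\partial_\omega\kappa|=L/|L'|\lesssim1$, and $z\mapsto\arcsin\sqrt z$ is $\frac12$-H\"older on $[0,1]$, so $|x-\tilde x|\lesssim\eta^{1/2}$.

For either curve $x$ and either angle $\theta$, an integration by parts gives two expressions for the same quantity,
\[
Q(x,\theta):=\frac1{2\pi}\int_0^{2\pi}\psi(x(s))\,e^{-in\theta(s)}\,\theta'(s)\,ds=\frac1{2\pi in}\int_0^{2\pi}e^{-in\theta(s)}\,\partial_s[\psi(x(s))]\,ds .
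\]
The two coefficients to be compared are $Q(x,\theta)$ and $Q(\tilde x,\tilde\theta)$. An orbit covers $\T$ at most twice, so $\int|\partial_s[\psi(x(s))]|\,ds\lesssim\|\psi\|$. The second expression therefore gives
\[
|Q(x,\theta)|\lesssim|n|^{-1}\|\psi\|,\qquad|Q(x,\theta)-Q(x,\tilde\theta)|\lesssim\eta\|\psi\| .
\]
The first gives $|Q(x,\tilde\theta)-Q(\tilde x,\tilde\theta)|\le\sup|x-\tilde x|^{1/2}\|\psi\|\lesssim\eta^{1/4}\|\psi\|$. Finally, the trapped orbit shrinks to a point as $\omega\to\omega_*$, so $[\psi]_n\to0$.
\end{proof}

\section{A Cauchy transform bound}

\begin{lemma}\label{LemCauchy}
Let $0<\gamma<1$, and let $g\in L^2(\R)$ satisfy
\[
|g(\nu)|+\eta^{-\gamma}|g((1+\eta)\nu)-g(\nu)|\le K|\nu|^\gamma\qquad(\nu\in\R,\ 0<\eta\le1).
\]
Then, for all $\lambda\in\C_+$ and $\rho>0$,
\[
\Big|\int_\R\frac{g(\nu)}{\lambda+i\nu}\,d\nu\Big|\lesssim_\gamma K\rho^\gamma+\rho^{-1/2}\|g\|_{L^2}.
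\]
\end{lemma}

\begin{proof}
If $|\nu|\le|\tilde\nu|$, then either $\tilde\nu=(1+\eta)\nu$ with $0\le\eta\le1$, or $|\tilde\nu|\le2|\tilde\nu-\nu|$. In both cases $|g(\tilde\nu)-g(\nu)|\le4K|\tilde\nu-\nu|^\gamma$.

Let $\nu_0=-\Im\lambda$, so that $|\lambda+i\nu|\ge|\nu-\nu_0|$. By Cauchy--Schwarz, the region $|\nu-\nu_0|\ge\rho$ contributes $O(\rho^{-1/2}\|g\|_{L^2})$. On the remaining interval, $g-g(\nu_0)$ contributes $O_\gamma(K\rho^\gamma)$, and the constant $g(\nu_0)$ contributes $2g(\nu_0)\arctan(\rho/\Re\lambda)$. Averaging over that interval gives $|g(\nu_0)|\le4K\rho^\gamma+\rho^{-1/2}\|g\|_{L^2}$.
\end{proof}

\end{document}
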